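# Lower Bounds on the Heat Flux in Non-Linear, Thermally Driven Hamiltonian Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $n$ non-linear oscillators between two heat baths at temperatures $T_L$ and $T_R$. Eckmann, Pillet and Rey-Bellet proved that the stationary heat flux $J$ is non-zero when $T_L\ne T_R$, by an argument which gives no estimate. We show that $J/(T_L-T_R)\ge (Kn)^{-Cn}$ for scalar oscillators, where $K$ bounds the parameters of the model and $C$ is an absolute constant. Neither the anharmonicity nor the temperature difference need be small. The exponent is optimal up to a factor $\log n$, and up to a constant factor when $K\ge n$. For oscillators in higher dimension we obtain $K^{-Cn^2}$. The same bounds hold for the variance of the heat per unit time. At equilibrium, the variance bound extends to the $\phi^4$ chain and to pinned Fermi–Pasta–Ulam chains.

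## 1. Introduction

Eckmann, Pillet and Rey-Bellet [EPR1, EPR2] studied a chain of $n$ anharmonic oscillators whose ends are coupled to two infinite Hamiltonian heat baths. They proved that there is exactly one stationary state for any pair of temperatures, and that it carries a non-zero mean heat flux $J$ from the hot bath to the cold one. Their proof of the last fact is by contradiction and does not say how small $J$ can be. The aim of this paper is to estimate it. For oscillators with one degree of freedom we prove (Theorem 4.3) that

$$
\frac{J}{T_L-T_R}\ \ge\ (Kn)^{-Cn}. \tag{1.1}
$$

Here $C$ is an absolute constant, and $K$ bounds the parameters of the baths, the derivatives of the potentials and the inverse stiffness of the springs. The potentials may change arbitrarily from site to site, and the pinning need not be convex.

Some such rapid decay is unavoidable. We give a harmonic chain with $J/(T_L-T_R)\le 2K^{-\lfloor n/2\rfloor/2}$ (Theorem 4.5). Thus, up to a logarithm in the exponent, no anharmonic chain insulates better than the best harmonic insulators, however far it is driven from equilibrium.

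Existence and uniqueness of the stationary state have been extended to polynomial potentials and to networks [EH, RT1, CEHR]. The entropy production and its fluctuations were studied further in [RT2, MNV]. These results concern a fixed $n$. The dependence of $J$ on $n$ is known for harmonic chains [RLL, AH], and it is exponentially small for disordered pinned ones (see [DL]). There are also bounds on the conductivity when noise acts on every particle [BO, BH]. For anharmonic chains with a Hamiltonian bulk, the estimates of [Me, Lu] are explicit in $n$, but they concern relaxation and functional inequalities, and they require the anharmonicity to vanish as $n\to\infty$. To our knowledge, no lower bound on $J$ with explicit dependence on $n$ was available for the chains of [EPR2].

The difficulty is that the stationary state is unknown, and we have no useful bound on the energy it stores in the bulk. Our argument avoids the need for one. If the entropy production is small, then the heat received during a short time is almost a function of the initial and final states. We show that this is impossible, by varying the noise so as to change the heat while keeping both states fixed. The cost of this variation is governed by the linearized equations, and we bound it without any control on how fast their coefficients oscillate.

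## 2. Set-up and Notations

The chain has $n\ge2$ particles with positions $q_j\in\mathbf R^d$, momenta $p_j$, and a smooth potential

$$
V(q)=\sum_{j=1}^nU^{(1)}_j(q_j)+\sum_{j=1}^{n-1}U^{(2)}_j(q_j-q_{j+1}).
$$

Once the fields of the baths are integrated out, each bath $i\in\{L,R\}$ is represented by variables $r_{i,m}\in\mathbf R^d$, $m=1,\dots,M$. The process $X=(q,p,r)$ solves

$$
dq=p\,dt,\qquad dp=(-\nabla V(q)+\Lambda r)\,dt,\qquad dr=-(\Gamma r+\Lambda^{\rm T}p)\,dt+B\,dw. \tag{2.1}
$$

Here $w=(w_L,w_R)$ is a standard Brownian motion in $\mathbf R^{2Md}$. The diagonal matrices $\Gamma=\Gamma_L\oplus\Gamma_R$ and $T$ multiply $r_{i,m}$ by $\gamma_{i,m}$ and $T_i$, and $B=(2T\Gamma)^{1/2}=B_L\oplus B_R$. The force $\Lambda r$ equals $\Lambda_Lr_L=\sum_m\lambda_{L,m}r_{L,m}$ at site $1$, equals $\Lambda_Rr_R=\sum_m\lambda_{R,m}r_{R,m}$ at site $n$, and vanishes elsewhere. These are the equations of [EPR2, Sect. 4.1], with $r=\Gamma^{1/2}s$ and with $V$ standing for the effective potential. We write $b(X)$ for the drift in (2.1).

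Our conditions involve a number $K\ge2$.

**H1)** Regularity: All derivatives of $V$ of order at least two are bounded. The second and third derivatives of each $U_j^{(1)}$ and $U_j^{(2)}$ have norm at most $K$.

**H2)** Coupling: For each $j$, either $\nabla^2U_j^{(2)}\ge 1/K$ everywhere or $\nabla^2U^{(2)}_j\le-1/K$ everywhere.

**H3)** Confinement: $V(q)\to\infty$ as $|q|\to\infty$.

**H4)** Baths: The numbers $T_i$, $\gamma_{i,m}$, $|\lambda_{i,m}|$ lie in $[1/K,K]$, and $d,M\le K$.

**Remark 2.1.** Every chain of [EPR2] satisfies H1–H4 for some $K$, and it has a unique stationary state by [EPR2, Theorem 3.6]. Our results apply to any stationary state, that is, to any invariant probability measure $\mu$ of (2.1). Condition H2 implies Hörmander's bracket condition [EPR1, EH], so $\mu$ has a density $\rho$.

The energy is $G=\frac12|p|^2+V(q)+\frac12|r|^2$. The heat supplied by bath $i$ up to time $t$ is

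$$
Q_i(t)=\int_0^t\big(T_i\operatorname{Tr}\Gamma_i-r_i\cdot\Gamma_ir_i\big)\,ds+\int_0^tB_ir_i\cdot dw_i. \tag{2.2}
$$

With $\Phi_L=p_1\cdot\Lambda_Lr_L$, Itô's formula gives

$$
G(X_t)-G(X_0)=Q_L(t)+Q_R(t),\qquad Q_L(t)=\tfrac12|r_L(t)|^2-\tfrac12|r_L(0)|^2+\int_0^t\Phi_L\,ds. \tag{2.3}
$$

The mean heat flux is $J=\mathbf E_\mu Q_L(1)$, which is finite by Lemma 4.1 below. For the chains of [EPR2] it equals the flux $\langle\Phi_L\rangle_\mu$ used there. In the sign convention of that paper, the mean entropy production is $\langle\sigma\rangle_\mu=(T_L^{-1}-T_R^{-1})J$.

**Notation.** We set

$$
N=Kn,\qquad \varepsilon=\begin{cases}N^{-n}&\text{if }d=1,\\ K^{-n^2}&\text{if }d\ge2,\end{cases}\qquad \tau=N^{-20},\qquad\delta=N^{-60}.
$$

The letter $C$ denotes absolute constants which may change from line to line. Since $N\ge4$ and $\varepsilon\le N^{-n}$, absolute factors and factors $N^{Cn}$ can be absorbed into $\varepsilon^{-C}$. We write $\|\cdot\|_2$ for the norm of $L^2(0,\tau)$.

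## 3. Fluctuations of the Heat between Given States

In this section we show that $Q=Q_L(\tau)$ is not close to any function of $X_0$ and $X_\tau$. We begin with a deterministic statement about linear systems which are forced at one end and observed at the other.

Let $\mathcal A(t)$, $0\le t\le\tau$, be a continuous matrix function with $d\times d$ blocks $\mathcal A_{ik}$, $0\le i,k\le 2n$. We call it *admissible* if:

* $\mathcal A_{ik}=0$ for $k>i+1$;
* its Hilbert–Schmidt norm is at most $N^5$;
* the blocks $\alpha_i=\mathcal A_{i,i+1}$ satisfy $\|\alpha_i\|\le K$ and $\pm\, a\cdot\alpha_ia\ge|a|^2/K$ for all $a\in\mathbf R^d$, with a sign depending only on $i$.

We call a continuous $f:[0,\tau]\to\mathbf R^d$ with $f(0)=0$ *regular* if $|f(t)-f(s)|\le N^{-5}|f(\tau)|$ whenever $|t-s|\le\delta$. The zero function is regular.

**Theorem 3.1.** *Let $\mathcal A$ be admissible and $f$ regular. Every solution $x=(x_0,\dots,x_{2n})$ of*

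$$
dx=\mathcal A x\,dt+(0,\dots,0,df)
$$

*satisfies*

$$
\max_{[0,\tau]}|x|+|f(\tau)|\ \le\ \varepsilon^{-C}\|x_0\|_2 .
$$

**Remark 3.2.** The modulus of continuity of $\mathcal A$ does not enter. This is what frees us from estimating the velocities in the bulk. For chains of fixed length, estimates of this type appear in [DM]; our concern is the dependence on $n$. Part 2 of the proof is a version of Pólya's factorization [P], constructed with a flow of the kind used for the Toda lattice [Sy]. Part 3 is an argument of van der Corput type.

**Proof of Theorem 3.1.**

**Part 1: One component is nearly constant on a short interval.** Let $S=\max|x|$ be attained at $t_*$. We may assume $S>0$. Integrating the last equation gives $|f(\tau)|\le 2S+\tau N^5S\le3S$. Let $I\subset[0,\tau]$ be an interval of length $\delta$ containing $t_*$. On $I$,

$$
|x(t)-x(t_*)|\le\delta N^5S+3N^{-5}S\le4N^{-5}S.
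$$

Choose $l$ such that $a=x_l(t_*)$ has $|a|\ge S/\sqrt{2n+1}$. Then

$$
|x_l(t)-a|\le\nu|a|\quad\text{on }I,\qquad\text{where }\nu=1/(8K^2). \tag{3.1}
$$

It suffices to prove $\|x_0\|_2\ge\varepsilon^C|a|$. This is clear if $l=0$, so let $l\ge1$.

**Part 2: Removal of the backward couplings.** Write $\bar x=(x_0,\dots,x_{l-1})$, and let $\bar{\mathcal A}$ be the corresponding corner of $\mathcal A$. Then

$$
\dot{\bar x}=\bar{\mathcal A}\bar x+(0,\dots,0,\alpha_{l-1}x_l).
$$

For a block matrix $Z$, let $Z_-$ be obtained by erasing the blocks above the diagonal. Solve

$$
\dot R=-(R\bar{\mathcal A}R^{-1})_-\,R,
$$

with $R=1$ at the left end of $I$. The solution is block lower triangular. Erasing blocks does not increase the Hilbert–Schmidt norm, so $\|\dot R\|\le5N^5$ as long as $\|R-1\|\le\frac12$. Hence $R$ exists on $I$, and $\|R-1\|\le5N^5\delta\le\nu$.

Put $(\hat x_0,\dots,\hat x_{l-1})=R\bar x$, $\hat x_l=x_l$ and $R_{ll}=1$. The matrix $R\bar{\mathcal A}R^{-1}$ again has only one diagonal of blocks above the main one, and the choice of $R$ cancels all its other blocks. Therefore

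$$
\frac{d\hat x_i}{dt}=\hat\alpha_i\hat x_{i+1},\qquad\hat\alpha_i=R_{ii}\,\alpha_i\,R_{i+1,i+1}^{-1},\qquad i=0,\dots,l-1. \tag{3.2}
$$

Since $\|\hat\alpha_i-\alpha_i\|\le4\nu K=1/(2K)$, the $\hat\alpha_i$ satisfy the conditions imposed on the $\alpha_i$, with $2K$ in place of $K$. Moreover $\hat x_0=R_{00}x_0$, so it is enough to bound $\hat x_0$ from below.

**Part 3: The case $d=1$.** By (3.1), $|\hat x_l|\ge|a|/2$ on $I$. By (3.2) and Rolle's theorem, $\hat x_i$ has at most $l-i$ zeros in $I$. Altogether there are at most $l(l+1)/2$ zeros, so some open interval $I_l\subset I$ of length $\delta/(2l^2)$ contains none of them. On $I_l$, each $|\hat x_i|$ with $i<l$ is monotone.

Suppose that $|\hat x_{i+1}|\ge c$ on an interval $I_{i+1}\subset I_l$. There the slope of $|\hat x_i|$ is at least $c/(2K)$ in absolute value. Remove a piece of length $\delta/(4l^3)$ from the end of $I_{i+1}$ at which $|\hat x_i|$ is smaller. On the remaining interval $I_i$ we have $|\hat x_i|\ge c\,\delta/(8Kl^3)$. After $l$ steps,

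$$
|\hat x_0|\ge\frac{|a|}2\Big(\frac{\delta}{8Kl^3}\Big)^{l}
$$

on an interval of length $\delta/(4l^2)$. As $l\le 2n$, this gives $\|x_0\|_2\ge N^{-Cn}|a|$.

**Part 4: The case $d\ge2$.** Suppose that $|\hat x_{i+1}-a_{i+1}|\le\nu|a_{i+1}|$ on a closed interval $I_{i+1}$, for some vector $a_{i+1}\neq0$. This holds for $i+1=l$, with $a_l=a$ and $I_l=I$. By (3.2), the derivative of $a_{i+1}\cdot\hat x_i$ has a fixed sign on $I_{i+1}$, and its absolute value is at least

$$
\Big(\frac1{2K}-2K\nu\Big)|a_{i+1}|^2=\frac{|a_{i+1}|^2}{4K}.
$$

Hence the value $a_i$ of $\hat x_i$ at one of the two endpoints satisfies $|a_i|\ge|a_{i+1}||I_{i+1}|/(8K)$. We also have $|d\hat x_i/dt|\le4K|a_{i+1}|$. It follows that $|\hat x_i-a_i|\le\nu|a_i|$ on the subinterval $I_i$ of length $|I_{i+1}|/(4K)^4$ adjacent to that endpoint. After $l$ steps,

$$
|\hat x_0|\ge\frac{|a|}2\Big(\frac\delta{8K}\Big)^l(4K)^{-2l^2}
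$$

on an interval of length $\delta(4K)^{-4l}$. This gives $\|x_0\|_2\ge K^{-Cn^2}|a|$ and completes the proof. ∎

We now apply Theorem 3.1 to the dependence of $X_\tau$ and $Q$ on the noise. For fixed $X_0$, let $D$ be the Malliavin derivative with respect to $w$, with values in $\mathcal H=L^2([0,\tau];\mathbf R^{2Md})$. Under H1, the variables $X_t$ and $Q$ have derivatives of all orders in every $L^p$ [N, Sect. 2.2]. The initial state is independent of $w$, and our only assumption on its law is that

$$
\mathbf E|r_L(t)|^2\le N^6\qquad\text{for }0\le t\le\tau. \tag{3.3}
$$

**Proposition 3.3.** *Assume H1, H2, H4 and (3.3).*

*(a) Almost surely, $\|D(\xi\cdot X_\tau)\|_{\mathcal H}\ge\varepsilon^C|\xi|$ for all vectors $\xi$.*

*(b) On an event $\Omega$ of probability at least $\frac12$, one has $\|D(Q+\xi\cdot X_\tau)\|_{\mathcal H}\ge\varepsilon^C$ for all vectors $\xi$.*

**Proof.** Let $\Psi_{s,t}$ be the propagator of the linearized equation, $\partial_t\Psi_{s,t}=b'(X_t)\Psi_{s,t}$ with $\Psi_{s,s}=1$. Since $\|b'\|\le N^5$, we have $\|\Psi_{s,t}\|\le3$ for $s,t\in[0,\tau]$. Let $\iota$ and $\iota_L$ be the inclusions of the coordinates $r$ and $r_L$ into phase space, and put

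$$
dY=B_L\,dw_L-2\Gamma_Lr_L\,dt.
$$

Then $D_sX_t=\Psi_{s,t}\,\iota B$ for $s\le t$, and (2.2) gives

$$
D_sQ=(B_Lr_L(s),0)+\int_s^\tau(D_sr_L(t))^{\rm T}\,dY(t). \tag{3.4}
$$

For $\theta\in\{0,1\}$, define

$$
\zeta(s)=\Psi_{s,\tau}^{\rm T}\xi+\theta\int_s^\tau\Psi_{s,t}^{\rm T}\,\iota_L\,dY(t),
$$

and call its $q$, $p$ and $r$ components $z$, $u$ and $v$. Since $\Psi$ is continuously differentiable, the integral is defined path by path. By (3.4),

$$
D_s(\theta Q+\xi\cdot X_\tau)=By(s),\qquad y=v+\theta\,(r_L,0). \tag{3.5}
$$

As $B\ge 1/K$, it suffices to bound $\|y\|_2$ from below.

The function $\zeta$ solves $d\zeta=-b'(X_s)^{\rm T}\zeta\,ds-\theta\iota_L\,dY$, with $\zeta(\tau)=\xi$. Write $A=\nabla^2V(q(s))$, and use $v_L=y_L-\theta r_L$ and $v_R=y_R$. The equation becomes

$$
\begin{aligned}
\dot z&=Au,\qquad\dot u=-z+\Lambda v,\qquad\dot v_R=-\Lambda_R^{\rm T}u_n+\Gamma_Rv_R,\\
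dv_L&=(-\Lambda_L^{\rm T}u_1+\Gamma_Ly_L)\,ds-\theta\,(B_L\,dw_L-\Gamma_Lr_L\,ds).
\end{aligned}
$$

We list the variables starting from the right bath:

$$
x=(x_0,\dots,x_{2n})=\big(v_{R,1},\ u_n,\ z_n,\ u_{n-1},\ z_{n-1},\ \dots,\ u_2,\ z_2,\ u_1,\ z_1-\Lambda_Lv_L\big).
$$

They satisfy

$$
dx=(\mathcal Ax+\mathcal Ey)\,ds+(0,\dots,0,\theta\,df),\qquad f(t)=\Lambda_LB_Lw_L(t)-\int_0^t\Lambda_L\Gamma_Lr_L\,ds. \tag{3.6}
$$

The term $\mathcal Ey$ consists of $\Lambda_Ry_R$ in the equation for $u_n$ and of $-\Lambda_L\Gamma_Ly_L$ in the last equation, so $\|\mathcal E\|\le N^3$. The blocks of $\mathcal A$ above the diagonal are $-\lambda_{R,1}$, followed alternately by $-1$ and by

$$
A_{j,j-1}=-\nabla^2U^{(2)}_{j-1}(q_{j-1}-q_j).
$$

Each row of $\mathcal A$ has at most three non-zero blocks, each of norm at most $2K^3$. Hence $\mathcal A$ is admissible for every trajectory.

Let $x''$ solve $\dot x''=\mathcal Ax''+\mathcal Ey$ with $x''(0)=0$. Then $\max|x''|\le\|y\|_2$. The difference $x'=x-x''$ solves (3.6) without the term $\mathcal Ey$, and $\|x'_0\|_2\le2\|y\|_2$ because $x_0=y_{R,1}$. Whenever $\theta f$ is regular, Theorem 3.1 applied to $x'$ gives

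$$
\max|x|+\theta|f(\tau)|\le\varepsilon^{-C}\|y\|_2. \tag{3.7}
$$

For $\theta=0$ we have $v=y$, so (3.7) implies $\|\zeta\|_2\le\varepsilon^{-C}\|y\|_2$. Since $|\xi|\le3|\zeta(s)|$ for every $s$, this proves (a).

For (b), note that $\Lambda_LB_Lw_L=\kappa W$, where $W$ is a standard Brownian motion in $\mathbf R^d$ and $\kappa\ge K^{-2}$. Let $\Omega$ be the intersection of the following three events, each of probability at least $\frac78$.

* $\|r_L\|_2^2\le8\tau N^6$. Here we use (3.3) and Markov's inequality.
* $|W(\tau)|\ge\sqrt\tau/10$.
* $|W(t)-W(s)|\le12\sqrt d\,(\tau\delta)^{1/4}$ whenever $|t-s|\le\delta$. Here we cover $[0,\tau]$ by at most $2\tau/\delta$ consecutive intervals of length $\delta$, and use Doob's bound $\mathbf E\max_{[0,\delta]}|W|^4\le10d^2\delta^2$ on each.

On the first event, the increment of the integral in (3.6) over $[s,t]$ is at most $K^3\sqrt{t-s}\,\|r_L\|_2\le\kappa\sqrt{t-s}/20$. On $\Omega$ we therefore have $|f(\tau)|\ge\kappa\sqrt\tau/20$ and, for $|t-s|\le\delta$,

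$$
|f(t)-f(s)|\le13\kappa\sqrt{d\tau}\,N^{-10}\le N^{-5}|f(\tau)|.
$$

So $f$ is regular, and (3.7) with $\theta=1$ gives $\|y\|_2\ge\varepsilon^C$. ∎

To state the conclusion of this section, define

$$
\Delta_\tau=\inf_g\ \mathbf E\,\min\big(1,\ |Q_L(\tau)-g(X_0,X_\tau)|^2\big), \tag{3.8}
$$

where the infimum is over all measurable real functions $g$.

**Theorem 3.4.** *Under H1, H2, H4 and (3.3), one has $\Delta_\tau\ge\varepsilon^C$.*

**Proof.** We use Malliavin's integration by parts formula in the following form [N, Sect. 1.3]. If $h$ is an $\mathcal H$-valued variable such that $h$ and $Dh$ are square integrable, then there is a variable $D^*h$ with

$$
\mathbf E\langle DF,h\rangle=\mathbf E[F\,D^*h],\qquad\mathbf E|D^*h|^2\le\mathbf E\|h\|^2+\mathbf E\|Dh\|_{\rm HS}^2, \tag{3.9}
$$

for every $F$ such that $F$ and $DF$ are square integrable. We apply this for fixed $X_0$ and then average over $X_0$.

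Regard $\mathcal X=DX_\tau$ as a linear map from $\mathcal H$ to phase space. By Proposition 3.3(a), the matrix $\mathcal M=\mathcal X\mathcal X^*$ satisfies the deterministic bound $\mathcal M\ge\varepsilon^C$. Its inverse is therefore also smooth in the sense of Malliavin. The orthogonal projection onto the kernel of $\mathcal X$ is $\Pi=1-\mathcal X^*\mathcal M^{-1}\mathcal X$, and we take

$$
h=\Pi\,DQ .
$$

Then $\mathcal Xh=0$ and $\langle DQ,h\rangle=\|h\|^2$. By Proposition 3.3(b),

$$
\|h\|=\min_\xi\|D(Q+\xi\cdot X_\tau)\|\ge\varepsilon^C\quad\text{on }\Omega.
$$

We next estimate $D^*h$. By H1 and Gronwall's lemma, $D_sX_t$ and $D_{s'}D_sX_t$ are bounded by $N^C$ for all times in $[0,\tau]$. Differentiating (3.4) produces terms bounded by $N^C$, together with one integral against $dY$ whose integrand $D_{s'}D_sr_L(t)$ is adapted and bounded by $N^C$. Itô's isometry and (3.3) give

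$$
\mathbf E\|DQ\|^2+\mathbf E\|D^2Q\|^2_{\rm HS}\le N^C.
$$

The derivative of $\Pi$ in a direction $k\in\mathcal H$ is

$$
D_k\Pi=-\Pi\,(D_k\mathcal X)^*\mathcal M^{-1}\mathcal X-\mathcal X^*\mathcal M^{-1}(D_k\mathcal X)\,\Pi,
$$

and $\|\mathcal M^{-1}\mathcal X\|^2=\|\mathcal M^{-1}\|\le\varepsilon^{-C}$. Summing over an orthonormal basis of $\mathcal H$, we find

$$
\|Dh\|_{\rm HS}\le\|D^2Q\|_{\rm HS}+\varepsilon^{-C}\|D^2X_\tau\|_{\rm HS}\|DQ\|.
$$

Thus $\mathbf E|D^*h|^2\le\varepsilon^{-C}$.

Any measurable function of $(X_0,X_\tau)$ is a limit in probability of smooth, compactly supported ones, so it suffices to take such a $g$ in (3.8). Put $Z=Q-g(X_0,X_\tau)$ and $m=\mathbf E\min(1,Z^2)$. Since $\mathcal Xh=0$, we have $\langle DZ,h\rangle=\|h\|^2$. Taking $F=\tanh Z$ in (3.9), and using $|\tanh Z|\le\min(1,|Z|)$, we get

$$
\mathbf E\big[\tanh'(Z)\,\|h\|^2\big]=\mathbf E[\tanh(Z)\,D^*h]\le\sqrt m\ \varepsilon^{-C}.
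$$

If $m\ge\frac14$ there is nothing to prove. Otherwise $\Omega\cap\{|Z|\le1\}$ has probability at least $\frac14$, and on this event $\tanh'(Z)\ge\frac25$. The left side is then at least $\varepsilon^C$, and hence $m\ge\varepsilon^C$. ∎

## 4. Time-Reversal, Entropy Production, and the Size of the Heat Flux

We now convert Theorem 3.4 into a bound on the flux. Subsections 4.1 and 4.2 use only H2–H4. The process starts from a stationary state $\mu$, and $\beta_i=1/T_i$.

### 4.1. The Energy Balance

We shall twice use the following fact about a measurable function $F$ which is finite $\mu$-almost everywhere:

$$
\text{if }\ \big(F(X_t)-F(X_0)\big)^-\ \text{is integrable, then}\ \ \mathbf E_\mu\big[F(X_t)-F(X_0)\big]=0. \tag{4.1}
$$

To see this, truncate $F$ at $\pm k$. The resulting difference has mean zero by stationarity. As $k\to\infty$, its positive and negative parts increase to those of $F(X_t)-F(X_0)$.

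**Lemma 4.1.** *One has $\langle|r|^2\rangle_\mu\le N^6$ and $\mathbf E_\mu Q_L(t)=-\mathbf E_\mu Q_R(t)=Jt$.*

**Proof.** Stopping (2.3) at high energy levels and using H3, we see that the process does not explode, and that for every starting point $X_0$,

$$
\mathbf E_{X_0}\int_0^tr\cdot\Gamma r\,ds\le G(X_0)-\inf G+t\operatorname{Tr}(T\Gamma).
$$

Replace the integrand by its minimum with $k$, divide by $t$, and integrate over $\mu$. Letting $t\to\infty$ by dominated convergence, and then $k\to\infty$, we obtain

$$
\langle r\cdot\Gamma r\rangle_\mu\le\operatorname{Tr}(T\Gamma)\le2K^4.
$$

This proves the first claim. It also shows that the $Q_i(t)$ are integrable, with means linear in $t$. The second claim now follows from (2.3) and (4.1) with $F=G$. ∎

### 4.2. A Lower Bound on the Entropy Production

The next proposition rests on an integral fluctuation relation, Eq. (4.2) below. Relations of this kind are well known [MNV, Se], and an operator form appears in [EPR2, Theorem 4.2]. We include a proof which needs no regularity of $\rho$. In this subsection, $\tau$ may be any positive number.

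**Proposition 4.2.** *Let $\Delta_\tau$ be defined by (3.8) for the stationary process. Then*

$$
\frac J{T_L-T_R}\ge\frac{\Delta_\tau}{3K^4\tau}\quad\text{if }T_L\ne T_R,\qquad\qquad\operatorname{Var}_\mu Q_L(t)\ge\lfloor t/\tau\rfloor\,\Delta_\tau\quad\text{for all }T_L,\,T_R .
$$

**Proof.** Put

$$
\Sigma=\log\rho(X_0)-\log\rho(X_\tau)-\beta_LQ_L(\tau)-\beta_RQ_R(\tau).
$$

We first show that

$$
\mathbf E_\mu e^{-\Sigma}\le1. \tag{4.2}
$$

By (2.2), $\exp(\beta_LQ_L+\beta_RQ_R)$ is $e^{\tau\operatorname{Tr}\Gamma}$ times the stochastic exponential of $\int(2\Gamma T^{-1})^{1/2}r\cdot dw$. By Girsanov's theorem, this exponential changes the friction $-\Gamma r$ in (2.1) into $+\Gamma r$. Call the resulting process $X'$. Its generator applied to $G$ grows at most linearly in $G$, so $X'$ does not explode, and the change of measure is justified by stopping at high energy levels. Hence

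$$
\mathbf E_\mu e^{-\Sigma}\le e^{\tau\operatorname{Tr}\Gamma}\ \mathbf E\int\rho\big(X'_\tau(X_0)\big)\,dX_0 .
$$

The noise is additive and the drift of $X'$ has divergence $\operatorname{Tr}\Gamma$. For a fixed noise path, the map $X_0\mapsto X_\tau'(X_0)$ is therefore injective on its domain, with Jacobian $e^{\tau\operatorname{Tr}\Gamma}$. A change of variables proves (4.2).

By (4.2), $\Sigma^-$ is integrable. Applying (4.1) with $F=-\log\rho$, and then Lemma 4.1, we get $\mathbf E_\mu\Sigma=\tau(\beta_R-\beta_L)J$. Since $e^{-s}-1+s\ge\frac13\min(1,s^2)$ for all real $s$, it follows that

$$
\tau(\beta_R-\beta_L)J\ \ge\ \mathbf E_\mu\big[e^{-\Sigma}-1+\Sigma\big]\ \ge\ \tfrac13\,\mathbf E_\mu\min(1,\Sigma^2).
$$

Suppose $T_L\ne T_R$. Eliminating $Q_R$ by (2.3), we can write

$$
\Sigma=(\beta_R-\beta_L)\big(Q_L(\tau)-g(X_0,X_\tau)\big)
$$

with a measurable $g$. As $|\beta_R-\beta_L|\le K$, we have $\mathbf E_\mu\min(1,\Sigma^2)\ge K^{-2}(\beta_R-\beta_L)^2\Delta_\tau$. The first inequality follows from $\beta_R-\beta_L=(T_L-T_R)/(T_LT_R)$.

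For the second inequality, condition on $X_0,X_\tau,\dots,X_{k\tau}$ and $X_t$, where $k=\lfloor t/\tau\rfloor$. By the Markov property, the pieces of the path between these times become independent, and the law of each depends only on its two endpoints. By (2.3), the heat received during each piece is a function of that piece. The conditional variances therefore add. Each of the $k$ complete pieces contributes, on average, $\mathbf E_\mu\operatorname{Var}(Q_L(\tau)\mid X_0,X_\tau)\ge\Delta_\tau$. ∎

### 4.3. The Lower Bound on the Heat Flux

We can now state the main result of the paper.

**Theorem 4.3.** *There is an absolute constant $C$ with the following property. Assume H1–H4, let $\mu$ be a stationary state, and let $T_L\ne T_R$. Then*

$$
\frac J{T_L-T_R}\ \ge\ \begin{cases}(Kn)^{-Cn}&\text{if }d=1,\\ K^{-Cn^2}&\text{if }d\ge2.\end{cases}
$$

*The right side is also a lower bound for $-\langle\sigma\rangle_\mu/(T_L-T_R)^2$. For all temperatures allowed by H4, equal or not, it is a lower bound for $t^{-1}\operatorname{Var}_\mu Q_L(t)$ when $t\ge1$.*

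**Proof.** By Lemma 4.1, the stationary process satisfies (3.3). Theorem 3.4 gives $\Delta_\tau\ge\varepsilon^C$ for $\tau=N^{-20}$, and Proposition 4.2 gives the bounds on $J$ and on the variance. Finally, $-\langle\sigma\rangle_\mu=(T_L-T_R)J/(T_LT_R)$. ∎

**Remark 4.4.** This contains the strict positivity of the flux proved in [EPR2, Theorem 4.8 and Corollary 4.9]. The only quantitative information about $\mu$ that we have used is the bound on $\langle|r|^2\rangle_\mu$.

### 4.4. Optimality

Let $d=M=1$, let all $\gamma_{i,m}$ and $\lambda_{i,m}$ equal $1$, and put $k=\lfloor n/2\rfloor$. Take $U_j^{(2)}(x)=x^2/2$. Take $U_j^{(1)}(x)=x^2/2$ for $j\le k$, and $U_j^{(1)}(x)=Kx^2/2$ for $j>k$. Conditions H1–H4 hold for all temperatures in $[1/K,K]$. The two halves of this chain have disjoint phonon bands, which is a familiar way of suppressing conduction.

**Theorem 4.5.** *For this chain and $K\ge9$, one has $J/(T_L-T_R)\le2K^{-k/2}$.*

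**Proof.** The Hessian $A$ of $V$ is the sum of the diagonal pinning matrix and the Laplacian $\mathcal L$ of the chain, where $0\le\mathcal L\le4$. Its spectrum therefore lies in $[1,5]\cup[K,K+4]$. Let $P$ be the spectral projection for $[1,5]$, and let $e_j$ be the coordinate vectors.

Since $A$ is tridiagonal, $(A-3)^ke_1=(\mathcal L-2)^ke_1$, and this vector has norm at most $2^k$. On the range of $1-P$ we have $|A-3|\ge K-3$. Hence

$$
|(1-P)e_1|\le\Big(\frac2{K-3}\Big)^k\le K^{-k/2}.
$$

The same argument with $(A-K-2)^ke_n$ gives $|Pe_n|\le K^{-k/2}$.

The stationary state is a centered Gaussian with covariance $T_L\mathcal C_L+T_R\mathcal C_R$, where the matrices $\mathcal C_i\ge0$ do not depend on the temperatures. The sum $\mathcal C_L+\mathcal C_R$ is the Gibbs covariance at temperature $1$, whose $(p,r)$ block is the identity.

The energy in the lower band, $\frac12(p\cdot Pp+q\cdot APq)$, has time derivative $(Pe_1\cdot p)\,r_L+(Pe_n\cdot p)\,r_R$. This derivative has mean zero, so

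$$
J=\langle p_1r_L\rangle_\mu=\big\langle((1-P)e_1\cdot p)\,r_L\big\rangle_\mu-\big\langle(Pe_n\cdot p)\,r_R\big\rangle_\mu .
$$

The Schwarz inequality gives $|J|\le2\max(T_L,T_R)K^{-k/2}$ for all positive temperatures. But $J$ is linear in $(T_L,T_R)$ and vanishes when they are equal, so $J/(T_L-T_R)$ is a constant. Taking $T_L=1$ and $T_R\to0$ proves the claim. ∎

**Corollary 4.6.** *Let $J_*(n,K)$ be the infimum of $J/(T_L-T_R)$ over all stationary states of chains with $d=1$ and $T_L\neq T_R$ which satisfy H1–H4. For $K\ge9$,*

$$
C^{-1}\,n\log K\ \le\ \log\frac1{J_*(n,K)}\ \le\ C\,n\log(Kn).
$$

**Remark 4.7.** The two sides have the same order when $K$ is at least a fixed positive power of $n$. For fixed $K$, we do not know whether the factor $\log n$ can be removed. Nor do we know whether the exponent $n^2$ for $d\ge2$ can be improved.

### 4.5. Polynomial Potentials

Finally we drop the boundedness of the Hessian. Let $d=1$, and replace H1 by:

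**H1′)** For some $k\ge1$, each $U_j^{(1)}$, each $U_j^{(2)}$, and their first three derivatives are bounded in absolute value by $K(1+|x|)^k$. Moreover $U^{(1)}_j(x)\ge|x|/K$ and $U_j^{(2)}\ge0$.

This implies H3. After adding constants to the potentials, H1′ and H2 cover the $\phi^4$ chain, with single or double wells, and pinned Fermi–Pasta–Ulam chains with uniformly convex springs. The coefficients may vary from site to site. Below, $c$ denotes constants depending only on $K$ and $k$.

**Theorem 4.8.** *Assume H1′, H2 and H4. Let $\mu$ be a stationary state, and let $E\ge1$ satisfy $\mu(G\le E)\ge\frac12$. Then*

$$
\frac J{T_L-T_R}\ge(n+E)^{-cn}\quad(T_L\ne T_R),\qquad\qquad\frac{\operatorname{Var}_\mu Q_L(t)}t\ge(n+E)^{-cn}\quad(t\ge1).
$$

*If $T_L=T_R$ and $\mu$ is the Gibbs state, then $t^{-1}\operatorname{Var}_\mu Q_L(t)\ge n^{-cn}$ for all $t\ge1$.*

**Proof.** Put $\ell=n+E$ and $E'=E+\ell^s$, with $s\ge1$ to be chosen. On $\{G\le E'\}$, the arguments of all the potentials lie in $[-KE',KE']$. Choose a smooth function $\chi$ which is the identity on this interval, with $|\chi|\le2KE'$, $|\chi'|\le1$, and $\chi'$ of compact support. Replace each potential $U$ by $\tilde U$, where $\tilde U''=U''\circ\chi$ and $\tilde U$ agrees with $U$ near $0$. The modified chain satisfies H1, H2 and H4 with the constant $K'=K(1+2KE')^k$. Put $N'=K'n$ and $\tau'=N'^{-20}$.

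Start both chains from $\mu$ conditioned on $\{G\le E\}$, and drive them with the same noise. Then $|X_0|\le2K'$. The modified drift has Lipschitz constant at most $N'^5$, and its size at $X_0$ is at most $N'^7$. By Gronwall's lemma, the modified process satisfies

$$
|\tilde X_t-X_0|\le3\big(N'^{-13}+2K\max_{[0,\tau']}|w|\big)\qquad\text{for }t\le\tau'.
$$

Hence (3.3) holds for it, with $N'$ in place of $N$. By Theorem 3.4, its quantity (3.8) at time $\tau'$ is at least

$$
m=N'^{-Cn}\ge\ell^{-csn}\ge e^{-cs\ell^2},
$$

with $c$ independent of $s$.

The two processes coincide until the original one leaves $\{G\le E'\}$. Since $T_i\le K$, Itô's formula shows that $\exp(G(X_t)/K-2K^2t)$ is a supermartingale. The probability of leaving before time $1$ is therefore at most $\exp(2K^2-\ell^s/K)$. We fix $s=s(K,k)$ so large that this is at most $m/2$ for every $\ell\ge3$.

The original stationary process then has $\Delta_{\tau'}\ge m/4$, where we have lost another factor $2$ in removing the conditioning. Proposition 4.2 gives the first two inequalities.

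At equilibrium, put $\mathcal Z(\beta)=\int e^{-\beta G}\,dX$. Then

$$
\mu(G>E)\le e^{-\beta E/2}\,\mathcal Z(\beta/2)/\mathcal Z(\beta).
$$

The lower bounds in H1′ give $\mathcal Z(\beta/2)\le e^{cn}$, and integration over the unit cube gives $\mathcal Z(\beta)\ge e^{-cn}$. We may therefore take $E=cn$. ∎

**Remark 4.9.** At equilibrium, the limit of $\operatorname{Var}_\mu Q_L(t)/(2T_L^2t)$ is the Green–Kubo conductance of the finite chain (see [RB]). Theorem 4.8 bounds it from below by $n^{-cn}$ whenever the limit exists. Out of equilibrium, the bound in Theorem 4.8 involves the median energy $E$, which we do not estimate. Theorem 4.3 has no such dependence.
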